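\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}

\title[Periodicities of tubular type]
{Periodicities of T and Y-systems\\
and Donaldson--Thomas transformations:\\ Tubular type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a quiver for every pair of a weighted projective line and a Dynkin diagram of type $A_r$. It has a reddening sequence, and its Donaldson--Thomas transformation has finite order if and only if the line is tubular. This gives four infinite families of periodic T and Y-systems, with dilogarithm identities. As an application, a numerical form of the periodicity predicted by Cecotti, Neitzke and Vafa holds for all but finitely many canonical Brieskorn--Pham threefold singularities. It fails for $x^2+y^3+z^7+w^{41}$. The proof combines tropical Y-systems with a gluing formula for Donaldson--Thomas transformations.
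\end{abstract}

\maketitle
\tableofcontents

\section{Main results}

\subsection{Background}
Zamolodchikov's periodicity \cite{Z} was established for all pairs of Dynkin diagrams by Keller \cite{Ke1}. Inoue, Iyama, Keller, Kuniba and Nakanishi \cite{IIKKN} showed that periodicity can be tested on the tropical Y-system. This gave a second proof for simply laced pairs and settled the systems of type $B_r$.

The source of periodicity in \cite{Ke1} is that a power of the Auslander--Reiten translation of a Dynkin quiver is a shift. By \cite{Ha}, the only other connected hereditary categories with a tilting object and this property are, up to derived equivalence, those of the four \emph{tubular} weighted projective lines. So it is natural to ask for a periodic Y-system attached to a tubular line and a Dynkin diagram. Three of the tubular types are derived equivalent to products of two Dynkin quivers. The question therefore includes periodicity for the \emph{triples}
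\[
(A_2,D_4,A_r),\qquad (A_3,A_3,A_r),\qquad (A_2,A_5,A_r).
\]

Physics predicts such periodicities. Cecotti, Neitzke and Vafa \cite{CNV} relate periodic Y-systems to four-dimensional superconformal theories; see also \cite{CD,XY}. The theories for our pairs were introduced in \cite{CDG}, where it is noted that their quivers are not simply products. Indeed, a tubular algebra has global dimension two, so its tensor product with a Dynkin algebra of rank at least two has global dimension three, and the construction of \cite{Ke1} does not apply. The case $r=1$ is that of tubular cluster algebras \cite{BKL,BG}. When all weights divide $r+1$, the theory is a quiver gauge theory, and cluster quivers for such theories are constructed in \cite{SS}. We know of no earlier construction for general $r$.

We answer the question for type $A_r$ and every $r$. We also show that the corresponding statement is false for infinitely many pairs of other types.

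\subsection{Quivers of type $(\bp,A_r)$}
Throughout, $r\ge1$ and $N=r+1$. Let $\bp=(p_1,\dots,p_t)$ be a sequence of positive integers. Weights equal to $1$ are allowed, so we may assume $t\ge2$. Put
\[
\ell=\operatorname{lcm}(p_1,\dots,p_t),\qquad
\kappa=2-\sum_{i=1}^t\Bigl(1-\frac1{p_i}\Bigr).
\]
We call $\bp$ \emph{tubular} if $\kappa=0$. Omitting the weights $1$, this means that $\bp$ is $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.

Let $K(\bp)$ be the Grothendieck group of a weighted projective line with weights $\bp$ \cite{GL}. Let $K(X)$ be that of a quiver of simply laced Dynkin type $X$. Both carry Euler forms, and we denote their tensor product by $\chi$. Define a lattice with a skew-symmetric form by
\begin{equation}\label{eq:lattice}
\Lambda(\bp,X)=K(\bp)\otimes K(X),\qquad
\langle x,y\rangle=\chi(y,x)-\chi(x,y).
\end{equation}
This is the form prescribed in \cite[Section 2]{CDG}. A quiver $Q$ with vertex set $I$ and exchange matrix $B$ defines the lattice $\Lambda(Q)=\Z^I$ with $\langle e_i,e_j\rangle=B_{ij}$.

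A \emph{loop} of $Q$ is a composite of mutations and relabellings which returns to $Q$. Two loops are identified when they act in the same way on seeds with universal coefficients. The \emph{Donaldson--Thomas (DT) transformation} $D_Q$, if it exists, is the loop which inverts all tropical coefficients. It exists exactly when $Q$ has a reddening sequence.

\begin{theorem}\label{thm:main}
The quiver $Q=Q(\bp,A_r)$ of Definition \ref{def:Q} has the following properties.
\begin{enumerate}
\item[(i)] $\Lambda(Q)$ is isometric to $\Lambda(\bp,A_r)$. If $t=2$, then $Q$ is mutation equivalent to the triangle product $\widetilde A_{p_1,p_2}\boxtimes A_r$.
\item[(ii)] There are commuting loops $\rho_0,\rho_1,\dots,\rho_t$ of $Q$ with $\rho_i^{p_i}=\rho_0$ for $i\ge1$. The loop $\rho_0$ has infinite order.
\item[(iii)] The DT transformation $D_Q$ exists, and
\begin{equation}\label{eq:main}
D_Q^2=\tau^N,\qquad\text{where}\quad \tau=\rho_0^{2-t}\rho_1\cdots\rho_t .
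\end{equation}
\end{enumerate}
\end{theorem}

The relations in (ii) are those of the Picard group of the weighted projective line, and $\tau$ corresponds to the anticanonical bundle. All the loops are given by explicit mutation sequences.

\subsection{Periodicities}
The iteration of a loop defines a T-system and a Y-system, consisting of the relations among the cluster variables and among the coefficients at its mutation points \cite[Section 5]{N2}. These systems are periodic when the loop has finite order.

\begin{theorem}\label{thm:period}
Let $Q=Q(\bp,A_r)$.
\begin{enumerate}
\item[(i)] If $\bp$ is tubular, then
\[
\tau^{\ell}=1,\qquad D_Q^{2m}=1,\qquad m=\frac{\ell}{\gcd(\ell,N)}.
\]
Thus the T and Y-systems of $\tau$ and of $D_Q$ are periodic.
\item[(ii)] If $\bp$ is not tubular, then $\tau$ and $D_Q$ have infinite order.
\end{enumerate}
\end{theorem}

For a Dynkin diagram $X$ with Coxeter number $h$, the analogue of \eqref{eq:main} would be $D_Q^2=\tau^h$. In the tubular case this gives $D_Q^2=1$ whenever $\ell$ divides $h$. The next result shows that type $A$ cannot be replaced by an arbitrary type.

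\begin{theorem}\label{thm:no}
Let $(\bp,X)$ be one of
\begin{gather*}
((2,2,2,2),E_6),\quad((2,2,2,2),E_8),\quad((2,4,4),E_6),\quad((2,3,6),E_8),\\
((3,3,3),E_7),\quad((3,3,3),E_8),\quad((3,3,3),D_{3k+1})\quad(k\ge1).
\end{gather*}
Then $\ell$ divides $h$, but no quiver $Q$ with $\Lambda(Q)\cong\Lambda(\bp,X)$ has a DT transformation with $D_Q^2=1$.
\end{theorem}

\subsection{Dilogarithm identities}
The vertex set of $Q(\bp,A_r)$ is a disjoint union $S\sqcup U_1\sqcup\dots\sqcup U_t$, with $|S|=2r$ and $|U_i|=(p_i-1)r$. We call $S$ the \emph{center} and the $U_i$ the \emph{arms}. Let $\EE_Q$ be the ordered product of quantum dilogarithms along a reddening sequence of $Q$, which does not depend on the sequence \cite{Ke2}. Let $\EE_0$ and $\EE_i$ be these products for the full subquivers on $S$ and $S\sqcup U_i$. Let $L$ be the Rogers dilogarithm, with $L(1)=\pi^2/6$.

\begin{theorem}\label{thm:dilog}
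\begin{enumerate}
\item[(i)] For every $\bp$, the elements $\EE_i\EE_0^{-1}$ commute with each other, and
\[
\EE_Q=\EE_1\EE_0^{-1}\EE_2\EE_0^{-1}\cdots\EE_0^{-1}\EE_t .
\]
\item[(ii)] Let $\bp$ be tubular. Let $Y_1,\dots,Y_M$ be the coefficients at the mutation points of a sequence representing $\tau^\ell$ or $D_Q^{2m}$. Let $M_-$ be the number of those whose tropical evaluation is a negative monomial. Then, for all positive real values of the initial coefficients,
\[
\frac6{\pi^2}\sum_{s=1}^M L\Bigl(\frac{Y_s}{1+Y_s}\Bigr)=M_- .
\]
\end{enumerate}
\end{theorem}

\subsection{Brieskorn--Pham singularities}
Let $f=x_1^{a_1}+x_2^{a_2}+x_3^{a_3}+x_4^{a_4}$ with $2\le a_1\le a_2\le a_3\le a_4$. The singularity $f=0$ is canonical exactly when $\sum_i1/a_i>1$. In that case put
\[
m(f)=\operatorname{lcm}(a_1,\dots,a_4)\Bigl(\sum_{i}\frac1{a_i}-1\Bigr).
\]
The quiver of the associated superconformal theory is expected to have the intersection form of $f$ as its exchange matrix. Its monodromy is expected to have order dividing $m(f)$ \cite{CNV,CD,XY}. When the quiver has a reddening sequence, the monodromy is $D_Q^2$. This leads to the following numerical form of the prediction.

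\begin{definition}
We say that $f$ has a \emph{periodic quiver} if there is a quiver $Q$ such that $\Lambda(Q)$ is isometric to the Milnor lattice of $f$, the loop $D_Q$ exists, and $D_Q^{2m(f)}=1$.
\end{definition}

\begin{theorem}\label{thm:BP}
Let $f$ be canonical.
\begin{enumerate}
\item[(i)] If $1/a_1+1/a_2+1/a_3\ge1$, then $f$ has a periodic quiver. This holds whenever $a_4\ge42$, hence for all but finitely many $f$.
\item[(ii)] The singularity $x_1^2+x_2^3+x_3^7+x_4^{41}$ has no periodic quiver.
\end{enumerate}
\end{theorem}

These results have some limits. The quiver $Q(\bp,A_r)$ is tied to the weighted projective line by Theorem \ref{thm:main}, but we do not construct an equivalence of cluster categories. Our reddening sequences are not green in general, and we do not claim that the periods are minimal. Theorems \ref{thm:no} and \ref{thm:BP}(ii) concern only quivers which have a reddening sequence.

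\subsection{Outline of method and contents}
The proof rests on three observations.

\textbf{Observation 1.} \emph{For two weights, each weight can be reduced to $1$ independently of the other.}

The quiver $\widetilde A_{p,q}\boxtimes A_r$ comes from the pair of words $(c^p,c^q)$, where $c=12\cdots r$. In type $A$, the word $c^p$ can be reduced to $c$ by braid moves, rotations and contractions $aa\to a$. Each contraction splits off one vertex, and these vertices form an arm. We then attach any number of arms to the common center.

\textbf{Observation 2.} \emph{Each defining relation of the Picard group involves at most two arms.}

Periods of a full subquiver are periods of the whole quiver. So these relations can be checked for two weights.

\textbf{Observation 3.} \emph{The DT transformation can be computed one arm at a time.}

This is the gluing formula of Lemma \ref{lem:glue}. It is proved by a calculation in the tropical Y-system.

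Section \ref{sec:cluster} fixes conventions. Section \ref{sec:words} treats words and their moves, and Section \ref{sec:two} solves the tropical Y-system for two weights. Section \ref{sec:glue} defines $Q(\bp,A_r)$ and proves the periodicities and the dilogarithm identities. Section \ref{sec:lattice} identifies the lattice. Section \ref{sec:BP} proves Theorems \ref{thm:no} and \ref{thm:BP}.

\section{Cluster transformations}\label{sec:cluster}

\subsection{Conventions}
Quivers are finite and have no loops or 2-cycles in the sense of arrows. The entry $B_{ij}$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. Seeds and their mutations are as in \cite{FZ,IIKKN}.

A \emph{transformation} $f\colon Q\to Q'$ is a finite composite of mutations and isomorphisms of quivers. We write $gf$ for ``first $f$, then $g$''. Two transformations are \emph{equal} if they have the same effect on the seed of $Q$ with universal coefficients.

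The \emph{$c$-vectors} $c_i$ and \emph{$g$-vectors} $g_i$ of $f$ are those of the final seed with respect to the initial one. Thus $c_i$ is the exponent vector of the tropical coefficient at $i$. If $c_k$ has sign $\varepsilon$, the mutation at $k$ acts by
\begin{equation}\label{eq:trop}
c'_k=-c_k,\qquad c'_i=c_i+[\varepsilon B_{ki}]_+\,c_k\quad(i\ne k),
\end{equation}
where $B$ is the current matrix and $[x]_+=\max(x,0)$.

For $T\subset I$, let $Q_T$ be the full subquiver on $T$. A transformation of $Q_T$ \emph{extends} to $Q$: we perform the same mutations and keep the labels of the other vertices. The extension is denoted by the same letter. Its $c$-vectors at the vertices of the subquiver are those computed in $Q_T$. The extension of a loop need not be a loop. We write $D_T$ for $D_{Q_T}$.

\subsection{Known results}
We use the following facts.
\begin{enumerate}
\item[(F1)] Each $c$-vector is nonzero, and its entries are all nonnegative or all nonpositive. For each $k$, the $k$th entries of the $g$-vectors of a seed are all nonnegative or all nonpositive \cite{DWZ}.
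\item[(F2)] We have $g_i\cdot c_j=\delta_{ij}$. The final exchange matrix has entries $\langle c_i,c_j\rangle$ \cite{N2,NZ}.
\item[(F3)] Transformations with the same $c$-vectors are equal \cite[Theorem 5.1]{IIKKN}, \cite[Section 2]{N2}.
\item[(F4)] Equal transformations of $Q_T$ have equal extensions to $Q$. In particular, the extensions end at the same quiver \cite[Section 4]{N2}.
\item[(F5)] If $D_Q$ exists and $f\colon Q\to Q'$ is a transformation, then $D_{Q'}$ exists and $D_{Q'}f=fD_Q$ \cite[Section 3]{GS}; see also \cite{Mu}.
\end{enumerate}
By (F2) and (F3), a transformation with $c_i=-e_i$ for all $i$ is a loop and is unique. This loop is $D_Q$, and it has $g_i=-e_i$.

Two cases of (F4) will be used often. Mutations at nonadjacent vertices commute. If $B_{ij}=\pm1$, then $\mu_i\mu_j\mu_i$ equals $\mu_i\mu_j$ followed by the exchange of the labels $i$ and $j$; this is the \emph{pentagon relation}.

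We say that $f$ and $f'$ \emph{agree on} a set of vertices $A$ if $f'=hf$, where $h$ neither mutates nor relabels a vertex of $A$. Then $f$ and $f'$ have the same $g$-vectors at $A$.

\section{Quivers of cyclic words}\label{sec:words}

The quivers and local moves of this section go back to \cite{BFZ,FG}, and their cyclic versions appear in \cite{FM}. We verify directly what we need.

\subsection{Double words}
A \emph{double word} is a cyclic word in $1,\dots,r,\bar1,\dots,\bar r$ in which all $2r$ letters occur. The letters $a$ and $\bar a$ have \emph{level} $a$, and \emph{signs} $+1$ and $-1$, respectively. Place the letters on a circle. Those of level $a$ cut it into at least two arcs, called the \emph{faces} of level $a$.

The quiver of the word has the faces as its vertices. Consider a letter of level $a$ and sign $\varepsilon$. Let $L$ and $R$ be the faces of level $a$ to its left and right. This letter contributes
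\begin{equation}\label{eq:letter}
\varepsilon\Bigl((L\to R)+\tfrac12\sum_F\bigl((R\to F)+(F\to L)\bigr)\Bigr),
\end{equation}
where $F$ runs over the faces of levels $a\pm1$ containing the letter. We add all contributions, with opposite arrows cancelling. The result is integral, since each component of the intersection of two faces of adjacent levels has two endpoints. Faces whose closures are disjoint are not adjacent.

\begin{lemma}\label{lem:local}
In {\rm(b)--(d)}, let $M$ be the face between the two displayed letters of level $a$, and let $L,R$ be its neighbors of level $a$.
\begin{enumerate}
\item[(a)] Exchanging two consecutive letters of different levels does not change the quiver if their signs are opposite or their levels are not adjacent.
\item[(b)] The \emph{swap} $a\bar a\to\bar aa$ is the mutation at $M$. Before it, the arrows at $M$ are $L\to M$, $R\to M$, and $M\to F$ for each face $F\supset M$ of level $a\pm1$.
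\item[(c)] For $|a-b|=1$, the move $aba\to bab$ is the mutation at $M$, which becomes a face of level $b$. Before it, the arrows at $M$ are $L\to M\to R$ and $R'\to M\to L'$, where $L',R'$ are the faces to the left and right of the letter $b$.
\item[(d)] The move $aa\to a$ is the mutation at $M$ followed by the deletion of $M$. Before it, the arrows at $M$ are $L\to M\to R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear for nonadjacent levels. For $|a-b|=1$, both $a\bar b$ and $\bar ba$ contribute $\frac12(L_b\to L_a)+\frac12(R_a\to R_b)$ between the two levels.

(b) Besides the arrows at $M$, the two letters contribute $\frac12(F\to L)+\frac12(F\to R)$. The mutation adds $L\to F$ and $R\to F$. So it reverses the whole contribution, as required. This also holds when $L=R$.

(c) The faces $L,R,L',R'$ are distinct, because $\bar a$ and $\bar b$ occur in the word. Among them, the three letters contribute
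\[
(L'\to R')+\tfrac12(L'\to L)+\tfrac12(R\to R').
\]
The mutation turns this into $(L\to R)+\frac12(L\to L')+\frac12(R'\to R)$ and reverses the arrows at $M$. This is the contribution of $bab$. The contributions involving a third level are the same for $aba$ and $bab$.

(d) Again $L\ne R$. Besides the arrows at $M$, the two letters contribute $\frac12(R\to F)+\frac12(F\to L)$. The mutation adds $L\to R$, which gives \eqref{eq:letter}.
\end{proof}

\subsection{Outer and inner moves}
A \emph{word} will mean a linear word in $1,\dots,r$ in which every letter occurs. For words $\alpha$ and $\beta$, let $W(\alpha,\beta)$ be the quiver of the double word $\alpha\,\overline{\beta^{\mathrm{rev}}}$, where $\beta^{\mathrm{rev}}$ is $\beta$ read backward.

Faces lying within $\alpha$ are called \emph{outer}, and faces lying within the barred part are called \emph{inner}. Each level $a$ has two more faces: $J_a$ runs from the last $a$ to the first $\bar a$, and $J'_a$ runs from the last $\bar a$ to the first $a$.

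Reversing a double word and changing all signs preserves \eqref{eq:letter}. This gives an identification
\begin{equation}\label{eq:sym}
W(\alpha,\beta)=W(\beta,\alpha),
\end{equation}
which fixes $J_a$ and $J'_a$ and exchanges outer and inner faces.

There are four \emph{moves} on words:
\begin{itemize}
\item the \emph{commutation} $ab\to ba$, for $|a-b|>1$;
\item the \emph{braid move} $aba\to bab$, for $|a-b|=1$;
\item the \emph{contraction} $aa\to a$;
\item the \emph{rotation} $\alpha'a\to a\alpha'$, which puts the last letter first.
\end{itemize}
A move on $\alpha$ defines a transformation of $W(\alpha,\beta)$ by Lemma \ref{lem:local}. For a rotation, we carry the letter $a$ to the right through the whole barred part, with a swap at each $\bar a$. For a contraction, we \emph{keep} $M$ as an extra vertex, which later moves do not mutate.

Thus a sequence $s$ of moves from $\alpha$ to $\alpha'$ gives a transformation $s^{\out}$. Its target contains $W(\alpha',\beta)$ as a full subquiver and has one extra vertex for each contraction in $s$. Through \eqref{eq:sym}, a sequence $s'$ of moves on $\beta$ gives a transformation $s'^{\,\inn}$. An inner rotation carries the first barred letter to the left through $\alpha$.

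\begin{proposition}\label{prop:commute}
\begin{enumerate}
\item[(i)] $s^{\out}s'^{\,\inn}=s'^{\,\inn}s^{\out}$ for all sequences $s,s'$.
\item[(ii)] Rotating all letters of $\alpha$ once gives the same loop of $W(\alpha,\beta)$ as rotating all letters of $\beta$ once.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By (F4) we may assume that $s$ and $s'$ are single moves. If neither is a rotation, each consists of at most one mutation. These mutations are at an outer and an inner face, so they commute.

Suppose that $s'$ is the rotation of $b$ and that $s$ modifies a subword $u$ of $\alpha$. The swaps of $\bar b$ with letters outside $u$ take place at faces not adjacent to the face inside $u$. So it suffices to consider the passage of $\bar b$ through $u$. There is nothing to prove if $s$ is a commutation or if $b$ does not occur in $u$.

Let $u=bab$ or $u=bb$. In $u\bar b$, let $M$ be the face between the two letters $b$, and let $G$ be the face between the second $b$ and $\bar b$. They are joined by exactly one arrow. Passing $\bar b$ and then modifying $u$ gives $\mu_G\mu_M\mu_G$. Here $M$ ends as the face to the right of $\bar b$, and $G$ as the vertex removed from level $b$. The other order gives $\mu_G\mu_M$, with the final roles of $M$ and $G$ exchanged. These are equal by the pentagon relation. The case $u=aba$ follows by inverting the braid move. The case where only $s$ is a rotation follows from \eqref{eq:sym}.

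Finally, suppose that both moves are rotations, of $a$ and of $b$. In either order, the letters $a$ and $\bar b$ are exchanged once at the beginning and once at the end. In between, $a$ passes the other barred letters and $\bar b$ passes the other unbarred letters. A swap of the first kind and a swap of the second kind involve disjoint pairs of consecutive letters, so they commute.

(ii) Both loops turn $\alpha\,\overline{\beta^{\mathrm{rev}}}$ into $\overline{\beta^{\mathrm{rev}}}\,\alpha$, exchanging each unbarred letter with each barred letter once. They run through this rectangular array of exchanges by rows and by columns, respectively. The two orders are related by interchanging consecutive exchanges of disjoint pairs of letters, and such exchanges commute.
\end{proof}

\subsection{Reduction to the Coxeter word}
Put $c=12\cdots r$. The next lemma is the step which requires type $A$.

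\begin{lemma}\label{lem:reduce}
Every word can be transformed into $c$ by moves.
\end{lemma}

\begin{proof}
Suppose that we have reached $12\cdots k\,u$, where $0\le k<r$ and the letters occurring in $u$ are exactly $k+1,\dots,r$. This holds initially with $k=0$.

By the theorem of Tits \cite{Ti}, commutations and braid moves produce two equal consecutive letters in any nonreduced word. They also connect any two reduced words of a permutation. So, using contractions as well, we can make $u$ reduced without changing its set of letters.

Every element of $\langle s_{k+1},\dots,s_r\rangle$ has a reduced word containing $k+1$ at most once. Indeed, the minimal coset representatives for $\langle s_{k+2},\dots,s_r\rangle$ are $1$, $s_{k+1}$, $s_{k+1}s_{k+2}$, and so on. Hence we may assume $u=u'\,(k+1)\,u''$, where all letters of $u'$ and $u''$ exceed $k+1$. Commute $u'$ to the front and rotate. The result is $12\cdots(k+1)\,u''u'$, and we conclude by induction.
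\end{proof}

For each $p$, fix such a sequence $P_p$ from $c^p$ to $c$, with $P_1$ empty. It contains $(p-1)r$ contractions.

\section{Tropical Y-system for two weights}\label{sec:two}

\subsection{The triangle product}
The double word of $W(c^p,c^q)$ consists of $p+q$ blocks, each containing every level once. For $k\in\Z/(p+q)$, let $(k,a)$ be the face of level $a$ containing the boundary between the blocks $k$ and $k+1$.

Let $\widetilde A_{p,q}$ be the quiver on $\Z/(p+q)$ with arrows $k-1\to k$ for $1\le k\le p$, and $k\to k-1$ for $p<k\le p+q$. By \eqref{eq:letter}, the arrows of $W(c^p,c^q)$ are $(k,a+1)\to(k,a)$ for all $k$, together with
\begin{equation}\label{eq:triangle}
(j,a)\to(k,a),\qquad (k,a)\to(j,a+1)
\qquad\text{for each arrow $j\to k$ of $\widetilde A_{p,q}$.}
\end{equation}
So $W(c^p,c^q)$ is the triangle product $\widetilde A_{p,q}\boxtimes A_r$ of \cite{Ke1}.

Let $\rho$ be the sequence of $r$ rotations, which takes $c^p$ to itself. Put $a^*=N-a$, and write $*$ also for the induced operations on words, moves and quivers. Consider the following reduced word of the longest permutation $w_0$:
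\begin{equation}\label{eq:w0}
(r,r-1,\dots,1;\ r,r-1,\dots,2;\ \dots;\ r).
\end{equation}
Starting from $c^p$, we can rotate these letters in this order, using commutations within the blocks. After the $j$th group, each block is $j\cdots21\,(j+1)\cdots r$ up to commutations. We obtain a sequence $R$ of moves from $c^p$ to $(c^*)^p$.

\begin{proposition}\label{prop:DTtwo}
The quiver $W=W(c^p,c^q)$ has a DT transformation, and
\[
D_W=*\,R^{\inn}R^{\out},\qquad D_W^2=(\rho^{\inn}\rho^{\out})^N .
\]
\end{proposition}

Maximal green sequences for such products are known \cite{Ke2,CDG,GK}. We need the separation into an outer and an inner factor. The calculation is an instance of the factorization property of \cite{N1,IIKKN}.

\begin{proof}
Let $c'$ be a word containing each letter once and ending in $a$. Let $\sigma_a$ be the outer rotation followed by the inner rotation on $W(c'^{\,p},c'^{\,q})$. The outer rotation mutates $(k,a)$ for $k=p,\dots,p+q-1$. The inner rotation then mutates $(k,a)$ for $k=p-1,\dots,0$. So each face of level $a$ is mutated once. Afterward, every vertex again carries the label $(k,b)$ of its position in the new word.

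When $(k,a)$ is mutated, the two letters being swapped lie in the face $(k,b)$ for each $b=a\pm1$. By Lemma \ref{lem:local}(b), the arrows leaving $(k,a)$ at that time are exactly $(k,a)\to(k,a\pm1)$.

Let $\alpha_1,\dots,\alpha_r$ be the simple roots, and identify $e_{(k,b)}$ with $e_k\otimes\alpha_b$. Suppose that the $c$-vectors are $e_k\otimes w(\alpha_b)$ for a permutation $w$ with $w(\alpha_a)>0$. By \eqref{eq:trop}, $\sigma_a$ changes them into $e_k\otimes ws_a(\alpha_b)$. Since \eqref{eq:w0} is reduced, this applies at each of its letters. The final $c$-vectors are
\[
e_k\otimes w_0(\alpha_b)=-e_k\otimes\alpha_{b^*}.
\]
By Proposition \ref{prop:commute}(i), the composite of these $\sigma_a$ is $R^{\inn}R^{\out}$. This proves the first formula.

It follows that $D_W^2$ is the composite of the $\sigma_a$ along \eqref{eq:w0} and then along its image under $*$. The letter $a$ occurs $a+(N-a)=N$ times. The loop $(\rho^{\inn}\rho^{\out})^N$ is the composite along $(r,\dots,1)^N$, where each letter also occurs $N$ times. In both sequences the letters $a+1$ and $a$ alternate, starting with $a+1$. So the sequences differ by exchanges of letters $a,b$ with $|a-b|>1$. For these, $\sigma_a$ and $\sigma_b$ commute, because there are no arrows between the two levels.
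\end{proof}

\subsection{The quiver with two arms}
Let $Q(p,q)$ be the target of
\[
P_q^{\inn}P_p^{\out}=P_p^{\out}P_q^{\inn}
\]
applied to $W(c^p,c^q)$. Its vertex set is $S\sqcup U\sqcup U'$. Here $S=\{J_a,J'_a\}_{a=1}^r$ is the vertex set of $Q_0=W(c,c)$, and $U,U'$ come from the contractions in $P_p,P_q$. By \eqref{eq:triangle}, the arrows of $Q_0$ are
\begin{equation}\label{eq:Q0}
J'_a\rightrightarrows J_a,\qquad J_{a+1}\to J_a,\qquad J'_{a+1}\to J'_a,\qquad J_a\rightrightarrows J'_{a+1}.
\end{equation}
Applying $P_q^{\inn}$ first shows that the full subquiver on $S\sqcup U$ is $Q(p,1)$. By \eqref{eq:sym}, we have $Q(p,q)=Q(q,p)$, with the identity on $S$.

Let $\rho_0$ be the loop $\rho^{\out}$ of $Q_0$. It equals $\rho^{\inn}$ by Proposition \ref{prop:commute}(ii). Let $\rho_U$ be the loop $P_p^{\out}\rho^{\out}(P_p^{\out})^{-1}$ of $Q(p,1)$, and define $\rho_{U'}$ in the same way for $Q(q,1)$. We extend all three to $Q(p,q)$. If $q=1$, then $\rho_{U'}=\rho_0$.

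\begin{proposition}\label{prop:two}
\begin{enumerate}
\item[(i)] $\rho_0,\rho_U,\rho_{U'}$ are commuting loops of $Q(p,q)$, and $\rho_U^p=\rho_{U'}^q=\rho_0$.
\item[(ii)] $D_{Q(p,q)}$ exists, and its square is $\rho_{U'}^N\rho_U^N$.
\item[(iii)] $D_{Q(p,q)}$ and the extension of $D_{Q(p,1)}$ agree on $U$.
\item[(iv)] $\rho_0$ has infinite order.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $P=P_p^{\out}$ and $P'=P_q^{\inn}$.

(i), (ii) By Proposition \ref{prop:commute}(i), $\rho_U$ and $\rho_{U'}$ are the conjugates by $PP'$ of the commuting loops $\rho^{\out}$ and $\rho^{\inn}$ of $W(c^p,c^q)$. So they are commuting loops, and (ii) follows from Proposition \ref{prop:DTtwo} and (F5).

On $W(c^p,c)$ we have $(\rho^{\out})^p=\rho^{\inn}$ by Proposition \ref{prop:commute}(ii). Since $\rho^{\inn}$ commutes with $P$, we get $\rho_U^p=\rho_0$ on $Q(p,1)$, hence on $Q(p,q)$ by (F4). The argument for $U'$ is the same.

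(iii) By (F5) and Propositions \ref{prop:commute} and \ref{prop:DTtwo},
\begin{align*}
D_{Q(p,q)}&=*\,\bigl(P'^{*}R^{\inn}P'^{-1}\bigr)\bigl(P^*R^{\out}P^{-1}\bigr),\\
D_{Q(p,1)}&=*\,R^{\inn}\,\bigl(P^*R^{\out}P^{-1}\bigr),
\end{align*}
where $*$ keeps the labels of the extra vertices. The right factor is the same in both lines, since it is applied while the inner word is $c$. The remaining factors neither mutate nor relabel $U$.

(iv) Evaluate the coefficients of $Q_0$ in the tropical semifield on one generator $z$. The rotation of $a$ is the swap at $J_a$, after which $J_a$ and $J'_a$ exchange their names. By Lemma \ref{lem:local}(b), for $n\ge0$ it sends
\[
(y_{J_a},y_{J'_a})=(z^{-n-1},z^{n})\quad\text{to}\quad(z^{-n-2},z^{n+1})
\]
and changes no other coefficient. Starting with $n=0$ at every level, we obtain an infinite orbit of $\rho_0$.
\end{proof}

\section{Gluing and periodicity}\label{sec:glue}

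\subsection{The quiver $Q(\bp,A_r)$}

\begin{definition}\label{def:Q}
$Q(\bp,A_r)$ is the quiver on $I=S\sqcup U_1\sqcup\dots\sqcup U_t$ whose full subquiver on $S\sqcup U_i\sqcup U_j$ is $Q(p_i,p_j)$ for all $i\ne j$.
\end{definition}

These conditions are consistent, because $Q(p_i,p_j)=Q(p_j,p_i)$ and its full subquiver on $S\sqcup U_i$ does not depend on $j$. They determine the quiver, because any two vertices lie in some $S\sqcup U_i\sqcup U_j$. The mutation class does not depend on the sequences $P_p$; see Remark \ref{rem:choice}.

\begin{example}
Let $\bp=(2,2,2,2)$. For $r=1$, the quiver consists of $J'_1\rightrightarrows J_1$ and four paths $J_1\to u_i\to J'_1$. For $r=2$, we may take
\[
P_2\colon\ 1212\to1121\to1112\to112\to12 .
\]
If the first contraction is applied to the first two letters, the quiver consists of \eqref{eq:Q0} together with
\[
J_1\to u_i\to J'_1,\qquad v_i\to u_i\qquad(i=1,2,3,4).
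\]
It has twelve vertices, and Theorem \ref{thm:period} gives $D_Q^4=1$.
\end{example}

From now on $Q=Q(\bp,A_r)$. We extend $\rho_0$ and $\rho_i=\rho_{U_i}$ to $Q$.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Proposition \ref{prop:two}(i), $\rho_0$ preserves each subquiver with two arms. So it is a loop of $Q$.

By the same proposition, $\rho_i$ preserves the subquiver on $S\sqcup U_i\sqcup U_j$ for each $j$. It remains to consider an entry $B_{uv}$ with $u\in U_j$ and $v\in U_k$, where $i,j,k$ are distinct. The transformation $\rho_i$ adds some integer $d$ to this entry. By the mutation rule, $d$ depends only on the arrows having an end in $S\sqcup U_i$. These arrows are restored by $\rho_i$, so $\rho_i^{p_i}$ adds $p_id$. But $\rho_i^{p_i}=\rho_0$ on $Q$ by (F4), and $\rho_0$ is a loop. Hence $d=0$, and $\rho_i$ is a loop.

The loops commute by Proposition \ref{prop:two}(i) and (F4). The loop $\rho_0$ has infinite order by the proof of Proposition \ref{prop:two}(iv), which uses only the coefficients on $S$.
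\end{proof}

\subsection{Gluing formula for DT transformations}
The next lemma holds for an arbitrary quiver.

\begin{lemma}\label{lem:glue}
Let $\Gamma$ be a quiver on $I=A\sqcup S\sqcup V$ such that $D_S$, $D_{A\sqcup S}$ and $D_{S\sqcup V}$ exist. Assume that the extension of $D_{A\sqcup S}$ to $\Gamma$ satisfies
\begin{equation}\label{eq:hyp}
g_a=-e_a\qquad(a\in A).
\end{equation}
Put $E=D_S^{-1}D_{A\sqcup S}$.
\begin{enumerate}
\item[(i)] The extension of $E$ to $\Gamma$ has $c_j=e_j$ for all $j\in S\sqcup V$. In particular, it preserves the full subquiver on $S\sqcup V$.
\item[(ii)] $D_\Gamma$ exists, and $D_\Gamma=D_{S\sqcup V}\,D_S^{-1}\,D_{A\sqcup S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After $D_{A\sqcup S}$, the subquiver on $S$ is unchanged and $c_s=-e_s$ for $s\in S$. The same is true after $D_S$. Hence applying $D_S^{-1}$ gives $c_s=e_s$. So for $E$ we have
\[
c_s=e_s\ \ (s\in S),\qquad g_a=-e_a\ \ (a\in A),\qquad g_v=e_v\ \ (v\in V).
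\]
Let $v\in V$. By (F2), $c_v=e_v+\sum_{s\in S}n_se_s$ for some integers $n_s$, and $n_s\ge0$ by (F1). For $s\in S$, (F2) also gives $(g_s)_{s'}=\delta_{ss'}$ for $s'\in S$, and hence
\[
0=g_s\cdot c_v=(g_s)_v+n_s .
\]
Since $(g_v)_v=1$, (F1) gives $(g_s)_v\ge0$. Therefore $n_s=0$. The last assertion follows from (F2).

(ii) By (i) we can apply $D_{S\sqcup V}$ after $E$. The result has $c_j=-e_j$ for $j\notin A$, and $g_a=-e_a$ for $a\in A$. As before, $c_a=-e_a+\sum_{j\notin A}n_je_j$, and now $n_j\le0$. For $j\notin A$,
\[
0=g_j\cdot c_a=-(g_j)_a-n_j .
\]
Since $(g_a)_a=-1$, (F1) gives $(g_j)_a\le0$. Therefore $n_j=0$, and all $c$-vectors are $-e_i$.
\end{proof}

Condition \eqref{eq:hyp} can be checked on subquivers. Let $A\sqcup S\subset T\subset I$. The matrix of $c$-vectors of $D_{A\sqcup S}$ is block triangular with respect to $T$. By (F2), the entries of $g_a$ indexed by $T$ may therefore be computed in $\Gamma_T$. We obtain the following criterion.
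\begin{equation}\label{eq:crit}
\parbox{0.85\textwidth}{Condition \eqref{eq:hyp} holds if $I$ is covered by sets $T\supset A\sqcup S$ such that $D_T$ exists and agrees on $A$ with the extension of $D_{A\sqcup S}$ to $\Gamma_T$.}
\end{equation}

\subsection{Proof of periodicities}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
We use induction on $t$. The case $t=2$ is Proposition \ref{prop:two}(ii). Let $t\ge3$, and put
\[
A=U_1,\qquad V=U_2\sqcup\dots\sqcup U_t,\qquad T_j=A\sqcup S\sqcup U_j\quad(j\ge2).
\]
By induction $D_{S\sqcup V}$ exists. Proposition \ref{prop:two}(iii) and \eqref{eq:crit} show that Lemma \ref{lem:glue} applies to $Q$ and to each $Q_{T_j}$. With $E=D_S^{-1}D_{A\sqcup S}$, we get
\begin{equation}\label{eq:first}
D_Q=D_{S\sqcup V}E,\qquad D_{T_j}=D_{S\sqcup U_j}E .
\end{equation}

To compute the square, we apply the lemma again, to the target $Q'$ of $E$. It has the same subquiver on $S\sqcup V$ as $Q$. Write $D'_T$ for the DT transformation of $Q'_T$. By (F5), \eqref{eq:first} and Proposition \ref{prop:two}(ii),
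\begin{align*}
D'_{T_j}E&=ED_{T_j}=D_{S\sqcup U_j}^{-1}D_{T_j}^2=D_{S\sqcup U_j}^{-1}\,\rho_j^N\rho_1^N,\\
D'_{A\sqcup S}E&=ED_{A\sqcup S}=D_S^{-1}D_{A\sqcup S}^2=D_S^{-1}\,\rho_0^N\rho_1^N .
\end{align*}
In both lines, the factors applied after $\rho_1^N$ neither mutate nor relabel $A$. Thus $D'_{T_j}$ and $D'_{A\sqcup S}$ agree on $A$. By \eqref{eq:crit} and Lemma \ref{lem:glue},
\[
D_{Q'}=D_{S\sqcup V}D_S^{-1}D'_{A\sqcup S}.
\]
Using $ED_Q=D_{Q'}E$ and $D_S^2=\rho_0^{2N}$, we obtain
\[
D_Q^2=D_{S\sqcup V}D_{Q'}E
=D_{S\sqcup V}^2\,D_S^{-2}\,\rho_0^N\rho_1^N
=D_{S\sqcup V}^2\,(\rho_0^{-1}\rho_1)^N .
\]
By induction and (F4), $D_{S\sqcup V}^2=(\rho_0^{3-t}\rho_2\cdots\rho_t)^N$. This proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
By Theorem \ref{thm:main}(ii),
\[
\tau^\ell=\rho_0^{\,\ell(2-t)+\sum_i\ell/p_i}=\rho_0^{\,\ell\kappa}.
\]
If $\kappa=0$, then $\tau^\ell=1$. Since $\ell$ divides $Nm$, we also have $D_Q^{2m}=\tau^{Nm}=1$. If $\kappa\ne0$, then $\tau$ has infinite order, and so does $D_Q$ by \eqref{eq:main}.
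\end{proof}

\subsection{Proof of dilogarithm identities}

\begin{proof}[Proof of Theorem \ref{thm:dilog}]
(i) The factor of $\EE_Q$ at a mutation depends only on the $c$-vector at the mutated vertex, and reversing the mutation inverts the factor. Use the sequence $D_{S\sqcup V}D_S^{-1}D_{A\sqcup S}$ of \eqref{eq:first}. Its first part contributes $\EE_1$. The second part retraces the $c$-vectors of $D_S$ backward, so it contributes $\EE_0^{-1}$. By Lemma \ref{lem:glue}(i), the third part starts from $c_j=e_j$, so it contributes the product for $Q_{S\sqcup V}$. The formula follows by induction.

For $Q(p_i,p_j)$, taking the arms in either order gives $\EE_i\EE_0^{-1}\EE_j=\EE_j\EE_0^{-1}\EE_i$. This is the commutativity.

(ii) This identity holds for every period of a seed with a skew-symmetric exchange matrix \cite[Section 6]{N2}. Apply it to the periods in Theorem \ref{thm:period}(i).
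\end{proof}

\section{Identification of the lattice}\label{sec:lattice}

In this section we prove Theorem \ref{thm:main}(i). The assertion for $t=2$ was shown in Section \ref{sec:two}.

\subsection{Orthogonality of the arms}
In the lattice of a double word, let $\delta_a$ be the sum of the faces of level $a$. Let $C$ be the Cartan matrix of $A_r$. Suppose that a face $F$ of level $b$ has letters of signs $\varepsilon'$ and $\varepsilon''$ at its left and right ends. Then \eqref{eq:letter} gives
\begin{equation}\label{eq:delta}
\langle\delta_a,e_F\rangle=\tfrac12(\varepsilon'-\varepsilon'')\,C_{ab}.
\end{equation}
So the $\delta_a$ are orthogonal to each other and to all outer and inner faces, while $\langle\delta_a,e_{J_b}\rangle=C_{ab}$. In particular, $\Lambda_0=\Lambda(Q_0)$ is nondegenerate. Its sublattice $\Delta$, spanned by the vectors $\delta_a=e_{J_a}+e_{J'_a}$, is its own orthogonal complement.

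\begin{lemma}\label{lem:orth}
Let $\Lambda_1$ and $\Lambda_2$ be the sublattices of $\Lambda(Q(p,q))$ spanned by $S\sqcup U$ and $S\sqcup U'$.
\begin{enumerate}
\item[(i)] There is an isometry $\Lambda_1\cong\Lambda(W(c^p,c))$ preserving each $\delta_a$.
\item[(ii)] $\Lambda_1=\Lambda_0+(\Lambda_1\cap\Delta^\perp)$.
\item[(iii)] $\Lambda_1\cap\Delta^\perp$ is orthogonal to $\Lambda_2\cap\Delta^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be an injective homomorphism from $\Lambda(W(c^p,c^q))$ to $\mathbb R$. Along a transformation, change the basis by the rule \eqref{eq:trop}, taking for $\varepsilon$ the sign of $v$ on the current $k$th basis vector. The Gram matrix of the current basis is then the current exchange matrix. The values of $v$ on this basis are the coefficients evaluated in the semifield $(\mathbb R,\min,+)$. Since $v$ is injective, equal transformations give the same final basis.

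We apply this to the two paths $P_p^{\out}P_q^{\inn}$ and $P_q^{\inn}P_p^{\out}$. Choose $v$ sufficiently close to $-\langle\delta,\,\cdot\,\rangle$, where $\delta=\sum_ad_a\delta_a$ and $\sum_ad_aC_{ab}=1$ for all $b$.

We claim that the basis vectors of the faces of level $a$ always add up to the original $\delta_a$. Assume this before some mutation. At a swap, \eqref{eq:delta} shows that $v(e_M)$ is close to $-1$. So $e_M$ is added to $e_L$ and $e_R$ and is itself negated, which preserves the sum. At a braid move, for either sign, $e_M$ is added to one of $e_L,e_R$ and to one of $e_{L'},e_{R'}$, and $-e_M$ joins level $b$. At a contraction, $e_M$ is added to one of $e_L,e_R$, and $M$ leaves level $a$. This proves the claim.

Next, inner moves do not change the vectors of the outer faces. This is clear except for rotations. Suppose that $\bar b$ passes an outer face of level $b$ with vector $x$. The first swap, at a face with vector $y$, replaces $x$ and $y$ by $x+y$ and $-y$. The second swap adds $x+y$ to $-y$. The latter vertex is now the outer face, and its vector is again $x$.

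Now perform $P_q^{\inn}$ first. The faces of $W(c^p,c)$ then span a sublattice isometric to $\Lambda(W(c^p,c))$. The subsequent mutations preserve this span, so it is $\Lambda_1$. This proves (i).

By \eqref{eq:delta}, the map $x\mapsto(\langle\delta_a,x\rangle)_a$ has image $C\Z^r$ on both $\Lambda_1$ and $\Lambda_0$. This proves (ii).

By \eqref{eq:delta} again, $\Lambda_1\cap\Delta^\perp$ is spanned by $\Delta$ and the original outer faces. Using the other path, $\Lambda_2\cap\Delta^\perp$ is spanned by $\Delta$ and the original inner faces. Outer and inner faces are not adjacent, so (iii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}
Consider lattices $\Lambda_1,\dots,\Lambda_t$ with skew-symmetric forms. Let $\iota_i\colon\Lambda_0\to\Lambda_i$ be primitive isometric embeddings such that
\begin{equation}\label{eq:arm}
\Lambda_i=\iota_i\Lambda_0+O_i,\qquad O_i=\Lambda_i\cap(\iota_i\Delta)^\perp .
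\end{equation}
Let $Z_i$ be the orthogonal complement of $\iota_i\Lambda_0$ in $\Lambda_i\otimes\QQ$. Define the \emph{glued lattice} to be the sum of the $\Lambda_i$ inside the orthogonal direct sum
\[
(\Lambda_0\otimes\QQ)\oplus Z_1\oplus\dots\oplus Z_t .
\]

Its isometry class depends on each $\iota_i$ only through $\iota_i|_\Delta$. To see this for $i=1$, write the ambient space as $(\Lambda_1\otimes\QQ)\oplus Z_2\oplus\dots\oplus Z_t$. By \eqref{eq:arm}, the glued lattice is generated by $\Lambda_1$ and the $O_j$ for $j\ge2$. Since $O_j\subset(\Delta\otimes\QQ)\oplus Z_j$, this description involves only $\iota_1|_\Delta$.

By Lemma \ref{lem:orth}, $\Lambda(Q)$ is glued from the lattices $\Lambda(W(c^{p_i},c))$ along embeddings preserving each $\delta_a$. It remains to show the same for $\Lambda(\bp,A_r)$.

We recall the structure of $K(\bp)$ from \cite{GL}. We have $K(\bp)=K_0\oplus K_1\oplus\dots\oplus K_t$. Here $K_0$ is spanned by $[\mathcal O]$ and $[\mathcal O(\vec c\,)]$, and $K_i$ is spanned by $p_i-1$ of the simple sheaves at the $i$th weighted point. Let $\eta\in K_0$ be the class of an ordinary point. The Euler form vanishes on sheaves with disjoint supports. So it vanishes between $\Z\eta+K_i$ and $\Z\eta+K_j$ for $i\ne j$. The canonical tilting bundle identifies $K_0$ and $K_0\oplus K_i$ with the Euler lattices of $\widetilde A_{1,1}$ and $\widetilde A_{p_i,1}$. In both cases $\eta$ becomes the sum of the vertices.

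Tensor with $K(A_r)$ and pass to the form \eqref{eq:lattice}. By \eqref{eq:triangle}, we obtain $\Lambda_0$ and $\Lambda(W(c^{p_i},c))$, with $\delta_a=\eta\otimes e_a$. Here $O_i=(\Z\eta+K_i)\otimes K(A_r)$. So \eqref{eq:arm} holds, and the $O_i$ are pairwise orthogonal. Since $Z_i\subset O_i\otimes\QQ$, the lattice $\Lambda(\bp,A_r)$ is the glued lattice. \qed

\begin{remark}\label{rem:choice}
Suppose that $P=P_{p_1}$ is replaced by another sequence $\widetilde P$ on the first arm. By Proposition \ref{prop:commute}(i), the transformation $\widetilde P^{\out}(P^{\out})^{-1}$ takes each subquiver on $S\sqcup U_1\sqcup U_j$ to the new one. The associated change of basis preserves $\Lambda_1$ and $\Lambda_1+\Lambda_j$. So the new $Z_j$ lies in the orthogonal complement of $\Lambda_1$ in $(\Lambda_1+\Lambda_j)\otimes\QQ$, which is the old $\operatorname{rad}Z_1\oplus Z_j$. Hence the new $Z_j$ are again pairwise orthogonal, and this determines the remaining arrows. Thus the mutation class of $Q(\bp,A_r)$ is independent of the choices.
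\end{remark}

\section{Other Dynkin types and Brieskorn--Pham singularities}\label{sec:BP}

\subsection{An obstruction}
The following is a tropical analogue of Dao's obstruction to noncommutative crepant resolutions of factorial threefold hypersurfaces \cite{Da}.

\begin{proposition}\label{prop:obstruction}
Let $Q$ be a nonempty quiver with exchange matrix $B$. If $D_Q$ exists and $D_Q^2=1$, then $\det B=0$.
\end{proposition}

\begin{proof}
By \cite[Proposition 3.13]{FZ}, $D_Q$ acts on coefficients in any semifield by
\[
y_i\longmapsto y_i^{-1}\prod_jF_j(y)^{B_{ji}},
\]
where the $F_j$ are the $F$-polynomials of its final seed. No $F_j$ equals $1$. Otherwise $x_j^{-1}$ would be a cluster variable with principal coefficients, whereas it is not a Laurent polynomial in the seed obtained by mutation at $j$. So the vector $f_j$, whose $k$th entry is the degree of $F_j$ in $y_k$, is nonzero.

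Work in the tropical semifield with generators $z_i$. The first application of $D_Q$ sends $(z_i)$ to $(z_i^{-1})$. Since $F_j(z^{-1})=z^{-f_j}$, the second application gives
\[
z_i\prod_jz^{-B_{ji}f_j}.
\]
If $D_Q^2=1$, then $\sum_jB_{ji}f_j=0$ for all $i$. Hence $B$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
The radical of \eqref{eq:lattice} is the fixed space of the tensor product of the two Coxeter transformations. For tubular $\bp$, the eigenvalues on $K(\bp)$ are $\ell$th roots of unity. The eigenvalues on $K(X)$ are $e^{2\pi\sqrt{-1}\,n/h}$, where $n$ runs over the exponents of $X$. So the form is nondegenerate if no exponent is a multiple of $h/\ell$.

For $E_6$, we have $h=12$, and the exponents are $1,4,5,7,8,11$. None is a multiple of $3$. For $E_7$, we have $h=18$, and all exponents are odd. For $E_8$, all exponents are prime to $h=30$. For $D_{3k+1}$, we have $h=6k$, and each exponent is odd or equal to $3k$. None is a multiple of $2k$.

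Thus the form is nondegenerate in every listed case, and Proposition \ref{prop:obstruction} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BP}}
By \cite{Ph}, the Milnor lattice of $f$ is $\bigotimes_{i=1}^4K(A_{a_i-1})$ with the antisymmetrized Euler form. The overall sign does not matter, since an integral skew-symmetric form is isometric to its negative.

(i) Put $N=a_4$ and $\bp=(a_1,a_2,a_3)$. Put $n=\operatorname{lcm}(a_1,\dots,a_4)$.

Suppose first that $1/a_1+1/a_2+1/a_3=1$. Then $\bp$ is tubular. The tensor product of the first three path algebras is derived equivalent to the weighted projective line with weights $\bp$ \cite{KLM}. So the Milnor lattice is $\Lambda(\bp,A_{N-1})$. Moreover,
\[
m(f)=\frac nN=\frac{\ell}{\gcd(\ell,N)} .
\]
By Theorems \ref{thm:main} and \ref{thm:period}, $Q(\bp,A_{N-1})$ is a periodic quiver for $f$.

Suppose next that $1/a_1+1/a_2+1/a_3>1$. Then $\bp$ is $(2,2,k)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The same tensor product is derived equivalent to a Dynkin quiver $X$ of type $A_{k-1}$, $D_4$, $E_6$ or $E_8$, respectively \cite{KLM}. Its Coxeter number $h$ satisfies $1/a_1+1/a_2+1/a_3=1+1/h$.

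This is the known case of a pair of Dynkin diagrams. The triangle product of $X$ and $A_{N-1}$ has the required lattice, and it is mutation equivalent to the square product \cite{Ke1}. For a suitable choice of direction, the Y-system loop $\mu$ of the square product satisfies $D^2=\mu^N$ \cite{N1,Ke2} and $\mu^{h+N}=1$ \cite{Ke1,IIKKN}. Since $Nm(f)=(n/h)(h+N)$ and $h$ divides $n$, we get $D^{2m(f)}=1$.

Finally, if $1/a_1+1/a_2+1/a_3<1$, then this sum is at most $41/42$. Since $f$ is canonical, $a_4<42$. This proves the last assertion of (i).

(ii) Here $n=1722$ and $\sum_i1/a_i-1=1/41-1/42=1/1722$, so $m(f)=1$. The eigenvalues of the Milnor monodromy are the products $\zeta_1\zeta_2\zeta_3\zeta_4$ with $\zeta_i^{a_i}=1$ and $\zeta_i\ne1$. The $a_i$ are pairwise coprime, so no such product equals $1$. Hence the intersection form is nondegenerate. By Proposition \ref{prop:obstruction}, $f$ has no periodic quiver. \qed

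\end{document}
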